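\documentclass[pdflatex,sn-mathphys-num]{sn-jnl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Butterfly Caustics and Optimal Scaling Laws in a Near-Resonant Quantum Kicked Rotor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We study the focusing of a plane wave by a quantum kicked rotor whose period is detuned by $\Delta$ from a resonance of arbitrary order. At the primary resonance we prove the recently proposed $\Delta^{-1/8}$ cusp law and obtain its prefactor at every recurrence. We show that amplification at least this strong occurs for every kicking strength and near every resonance except the antiresonance. The cusp exponent is not the limit. Near $T=\pi$, the kicking strength $K_*\approx1.8935$ turns the recurring foci into butterfly singularities, with Arnold index $1/3$ and amplitude $0.460\,[(2m+1)\Delta]^{-1/6}$ at the $m$-th recurrence. Periodic trains of unequal cosine kicks give exponents arbitrarily close to $1/4$, which cannot be exceeded on the focusing time scale. All results are derived for the exact Floquet evolution, with controlled errors.}

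\keywords{Quantum kicked rotor, high-order resonance, butterfly catastrophe, quantum caustics}

\maketitle

\section{Introduction}
Where rays focus, the wave amplitude grows as an inverse power of the wavelength. The power is the Arnold index of the caustic: $1/6$ for a fold, $1/4$ for a cusp and $1/3$ for a butterfly~\cite{Berry1980}. Matter waves follow the same rules. Recurring cusps are known in the Bose--Hubbard dimer~\cite{Kirkby2022}, and fold and cusp patterns of a single particle have recently been computed from classical trajectories without fitted parameters~\cite{Riera2026}. Only these two types are generic in the position--time plane, so a stronger focus requires the cancellation of an aberration.

The quantum kicked rotor (QKR) is resonant when its period is a rational multiple of $4\pi$, and its spectrum then consists of bands~\cite{Izrailev1980,Guarneri2009}. Near the lowest resonances it is described by a pseudoclassical map and its pendulum limit~\cite{Fishman2002,Abb2009}. For higher resonances, Rebuzzini, Guarneri and Artuso~\cite{Rebuzzini2009} introduced a Born--Oppenheimer ansatz in which each band acts as a potential. Interband coupling can spoil such predictions~\cite{Wang2013}, and an alternative theory uses branching trajectories~\cite{Zou2024}. Ref.~\cite{Benenti2026} gives a recent review.

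One strong kick acts as a lens and creates a cusp~\cite{Averbukh2001,Leibscher2004,Mumford2017}. Cao, Lan, Sun and Liu~\cite{Cao2025} found that near-resonant periodic kicks of strength $K$ create recurring cusps. For the first cusp at the primary resonance they obtained $|\psi|\propto(K/\Delta)^{1/8}$ from a formal path integral expansion, with a fitted prefactor. They also observed caustics near high-order resonances numerically, without a theory for them.

In this paper we prove their law, extend it to high-order resonances, and obtain a larger exponent from the same Hamiltonian and initial state. The mechanism is that $K$ controls the shape of a high-order band as well as its depth. To use it, we turn the ansatz of Ref.~\cite{Rebuzzini2009} into an estimate that holds at a focus, and we give a separate argument for bands that cross. Sec.~\ref{sec-2} states the results, Sec.~\ref{sec-3} proves them, and Sec.~\ref{sec-4} discusses their scope.

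\section{Recurring Caustics Beyond the Cusp in QKR}\label{sec-2}
We take $\hbar=1$ and $T=4\pi r/s+\Delta$, with $r,s$ coprime. The state after $n$ kicks is
\begin{equation}
\psi_n=\hat U^n\psi_0,\qquad \hat U=e^{-iK\cos\hat\theta}e^{-iT\hat p^2/2},\qquad \psi_0=\frac{e^{ip_0\theta}}{\sqrt{2\pi}},\quad p_0\in\mathbb Z .
\end{equation}
All statements concern $\Delta\to0^+$ with $r$, $s$, $K>0$ and the recurrence number $m=0,1,2,\dots$ fixed. We write $h=\sqrt\Delta$ and $\tau_m=(2m+1)\pi/2$, and $n(t)$ is the integer nearest to $t/h$. The $L^2$ norm is $\|\cdot\|$. The positive constants $C,C_0$ do not depend on $\Delta$.

There is a simple ceiling on the amplitude. On a circle of length $\mathcal L$,
\begin{equation}\label{sob}
\|\varphi\|_\infty^2\le\|\varphi\|^2/\mathcal L+\|\varphi\|\,\|\varphi'\| .
\end{equation}
A kick raises $\|(\hat p-p_0)\psi\|$ by at most $K$, and free rotation preserves it. Applying Eq.~(\ref{sob}) to $e^{-ip_0\theta}\psi_n$ gives
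\begin{equation}\label{ceiling}
\|\psi_n\|_\infty\le\left(\frac1{2\pi}+nK\right)^{1/2}=O(\Delta^{-1/4})\qquad\text{for }n=O(\Delta^{-1/2}).
\end{equation}
For unequal kicks the same bound holds with $K$ the largest strength.

We begin with the primary resonance.

\begin{theorem}\label{T1}
Let $s=1$. For $p_0=0$ and $n=n(\tau_m/\sqrt K)$,
\begin{equation}\label{cusp}
|\psi_n(\pi)|=\frac{\Gamma(5/4)}{\pi}\left[\frac{128}{(2m+1)\pi}\right]^{1/4}\left(\frac K\Delta\right)^{1/8}+O(1).
\end{equation}
For $p_0=\nu\sqrt{K/\Delta}+O(1)$ with small fixed $\nu$, the cusp persists. Its leading amplitude changes by a factor $1+O(\nu^2)$, and it occurs at $n(t_*)$ with
\begin{equation}\label{shift}
\sqrt K\,t_*=\tau_m+\left(\frac{\tau_m}{16}-\frac1{12\tau_m}\right)\nu^2+O(\nu^4).
\end{equation}
For every real $\nu$ there is a $t_*$ with $\|\psi_{n(t_*)}\|_\infty\ge C_0\Delta^{-1/8}$.
\end{theorem}

The prefactor in Eq.~(\ref{cusp}) is $0.729\,(2m+1)^{-1/4}$. It refers to the geometric focus, whereas the constant in Ref.~\cite{Cao2025} was fitted to the maximum amplitude. The last statement includes $|\nu|>2$, where all pendulum trajectories rotate and Ref.~\cite{Cao2025} expected no cusps.

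The next result identifies the resonances that amplify.

\begin{theorem}\label{T2}
(a) If $s\ne2$, then for every $K>0$ there are a time $t_*$ and integers $p_0=O(\Delta^{-1/4})$ such that $\|\psi_{n(t_*)}\|_\infty\ge C_0\Delta^{-1/8}$.

(b) If $s=2$, then $\|\psi_n\|_\infty=O(1)$ for all $n,|p_0|=O(\Delta^{-1/2})$.
\end{theorem}

Our main result is that the exponent $1/8$ can be exceeded. Let $K_*\approx1.8935$ be the unique root in $(\pi/2,\pi)$ of
\begin{equation}\label{Kstar}
\sin K\,(1+\sin^2K)+3K\cos K=0 .
\end{equation}
With $\rho=(1+\sin^2K_*)^{1/2}$, define
\begin{equation}\label{consts}
\begin{split}
\Omega_*^2&=\frac{K_*\sin K_*}{\rho}\approx1.303,\\
b_*&=\frac7{360}+\frac{K_*^2(1+3\sin^2K_*-2\sin^4K_*)}{8\rho^4\sin^2K_*}\approx0.307 .
\end{split}
\end{equation}

\begin{theorem}\label{T3}
Let $T=\pi+\Delta$, $K=K_*$ and $p_0=0$. A butterfly focus forms at $\theta=\pi$ at each time $n=n(\tau_m/\Omega_*)$, with
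\begin{equation}\label{butterfly}
|\psi_n(\pi)|=A_*\,[(2m+1)\Delta]^{-1/6}+O(1),
\end{equation}
\begin{equation}
A_*=\frac{\Gamma(7/6)}{\pi}\,\frac{\sqrt{(\rho+\sin K_*)(\rho+\cos K_*)}}{\sqrt2\,\rho}\left(\frac{192\,\Omega_*^2}{5\pi b_*}\right)^{1/6}\approx0.460 .
\end{equation}
\end{theorem}

Finally, unequal kicks close the gap to the exponent in Eq.~(\ref{ceiling}).

\begin{theorem}\label{T4}
Let $T=\pi+\Delta$ and $p_0=0$. For every integer $q\ge2$ there is a finite list of kicking strengths $K_1,\dots,K_L\ge0$, independent of $\Delta$, whose periodic repetition gives
\begin{equation}
\|\psi_n\|_\infty\ge C_0\,\Delta^{-\frac14+\frac1{4q}}
\end{equation}
at recurring times $n=\tau_m\sqrt{L/\Delta}+O(1)$. Hence the supremum of the amplification exponents of periodic trains, at times $O(\Delta^{-1/2})$, is exactly $1/4$.
\end{theorem}

\section{Theoretical Analysis}\label{sec-3}
\subsection{Band Reduction Method}
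Let $d=s/2$ if $4$ divides $s$, and $d=s$ otherwise. The sequence $e^{-2\pi irp^2/s}$ is even in $p$ and has period $d$. It therefore equals $\sum_{l\bmod d}g_le^{2\pi ilp/d}$ with $g_l=g_{-l}$. On the spinor $\Psi_j(\theta)=\psi(\theta+2\pi j/d)$, $j\bmod d$, the operator $\hat U$ acts exactly as
\begin{equation}\label{spinor}
\mathcal U=M(\theta)F,\qquad M_{jl}(\theta)=e^{-iK\cos(\theta+2\pi j/d)}g_{l-j},\qquad F=e^{-iP^2/2},
\end{equation}
where $P=-ih\partial_\theta$ and $M$ is the unitary resonance matrix~\cite{Izrailev1980}. We let $\mathcal U$ act on all $\mathbb C^d$-valued functions on a circle $\mathbb T_N$ of length $2\pi N$, with the integer $N$ chosen as needed. The plane wave becomes $f e^{ip_0\theta}/\sqrt{2\pi}$, with $f_j=e^{2\pi ijp_0/d}$. Unless stated otherwise, $p_0=v/h+O(1)$ with $v$ and $p_0\bmod d$ fixed.

An analytic family of unitary matrices has a decomposition $M=\sum_\alpha e^{-iV_\alpha}\Pi_\alpha$ with $V_\alpha$ and the projectors $\Pi_\alpha$ analytic on $\mathbb R$~\cite[Ch.~II]{Kato}. Distinct branches $e^{-iV_\alpha}$ meet only at isolated points, which we call \emph{crossings}. A shift by $2\pi$ permutes the branches, so each $V_\alpha'$ is periodic.

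By a \emph{band} we mean $V=V_\alpha$ together with a unit eigenvector $u$ transported by $u'=[\Pi_\alpha',\Pi_\alpha]u$, so that $\Pi_\alpha u'=0$. Away from crossings, the vector
\begin{equation}\label{z0}
z_0=\sum_{\alpha'\ne\alpha}\frac{e^{-iV_{\alpha'}}}{e^{-iV_{\alpha'}}-e^{-iV}}\,\Pi_{\alpha'}u'
\end{equation}
solves $(M-e^{-iV})z_0=Mu'$. The following estimate adapts the first-order corrector of adiabatic perturbation theory~\cite{Teufel} to discrete time. We write $\|\phi\|_*=\|(1+P^2)\phi\|$.

\begin{lemma}\label{L1}
Let the real function $V$ and the vectors $u,z$ be smooth on $\mathbb T_N$, with $Mu=e^{-iV}u$. Put
\[
w=e^{-iV/2}u,\qquad R=(M-e^{-iV})z-Mu',\qquad H=P^2/2+V,
\]
and $\phi(t)=e^{-itH/h}\phi(0)$. For $n=O(1/h)$,
\begin{equation}\label{reduction}
\|\mathcal U^nw\phi(0)-w\phi(nh)\|\le Ch\|\phi(0)\|_*+h\sum_{l=1}^n\|RP\phi(lh)\| .
\end{equation}
\end{lemma}

\begin{proof}
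Write $A=\mathcal O(h^2)$ if $\|A\phi\|\le Ch^2\|\phi\|_*$. Smooth multipliers and $F_\tau=e^{-i\tau P^2/2}$ are uniformly bounded in $\|\cdot\|_*$. So is $e^{-i\tau H}$, for all $\tau$, because $\|\phi\|_*$ is equivalent to $\|H\phi\|+\|\phi\|$.

For one Fourier mode, $F_\tau e^{i\lambda\theta}=e^{i\lambda\theta}e^{-i\tau(h\lambda P+h^2\lambda^2/2)}F_\tau$. Taylor's formula and summation over modes give, for smooth $a(\theta)$ and $0\le\tau\le1$,
\begin{equation}\label{comm}
F_\tau a=(a-\tau ha'P)F_\tau+\mathcal O(h^2),\qquad h[F_\tau,a]P=\mathcal O(h^2).
\end{equation}
With $J=u+hzP$ and $D=e^{-iV}F$, it follows that
\begin{equation}\label{inter}
\mathcal UJ-JD=hRPF+\mathcal O(h^2).
\end{equation}
Next let $S_\tau=e^{-i\tau V/2}F_\tau e^{-i\tau V/2}$. By Eq.~(\ref{comm}),
\[
i\partial_\tau S_\tau=\left[\tfrac12V+\tfrac12\left(P+\tfrac12\tau hV'\right)^2+\tfrac12(V-\tau hV'P)\right]S_\tau+\mathcal O(h^2)=HS_\tau+\mathcal O(h^2).
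\]
Duhamel's formula gives $S_1=e^{-iH}+\mathcal O(h^2)$.

Normalize $\|\phi(0)\|_*=1$ and put $\varphi_l=e^{-iV/2}\phi(lh)$. Since $De^{-iV/2}=e^{-iV/2}S_1$, the difference $e_l=D\varphi_l-\varphi_{l+1}$ has $\|e_l\|=O(h^2)$ and $\|e_l\|_*=O(1)$. The inequality $\|Pe_l\|^2\le\|e_l\|\|P^2e_l\|$ gives $\|Pe_l\|=O(h)$, and so $\|Je_l\|=O(h^2)$. Using $F\varphi_l=e^{iV}(\varphi_{l+1}+e_l)$ in Eq.~(\ref{inter}), we obtain
\[
\|\mathcal UJ\varphi_l-J\varphi_{l+1}\|\le h\|RP\phi((l+1)h)\|+Ch^2 .
\]
We sum over $l$ using unitarity, and note that $\|J\varphi_l-w\phi(lh)\|=O(h)$.
\end{proof}

Call the resonance \emph{gapped} if $M(\theta)$ has simple eigenvalues for all $\theta$. The index reflection $\mathcal R:j\mapsto-j$ satisfies $\mathcal RM(\theta)\mathcal R=M(-\theta)=M(2\pi-\theta)$. In the gapped case this forces $V$ to be even about $0$ and about $\pi$. It also forces each of $\mathcal Ru(-\theta)$ and $\mathcal Ru(2\pi-\theta)$ to equal $\pm u(\theta)$. Thus $V$ has period $2\pi$, $u(\theta+2\pi)=\pm u(\theta)$, and all bands are defined on $\mathbb T_2$.

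Lemma~\ref{L1} with $z=z_0$ now has $R=0$, so the error is $O(h)$ in $L^2$. The $\theta$-derivative of the error has norm $O(1/h)$, because this is true of both the exact and the approximate state. Eq.~(\ref{sob}) then gives, uniformly in $\theta$,
\begin{equation}\label{pointwise}
\Psi_n(\theta)=\sum_\alpha w_\alpha(\theta)\phi_\alpha(\theta,nh)+O(1),\qquad
\phi_\alpha(\theta,0)=w_\alpha(\theta)^\dagger f\,\frac{e^{ip_0\theta}}{\sqrt{2\pi}} .
\end{equation}

\subsection{Semiclassical Foci}\label{sec-rays}
The rays of a band are the solutions $x(t,y)$ of
\begin{equation}
\ddot x=-V'(x),\qquad x(0,y)=y\in\mathbb R,\qquad\dot x(0,y)=v .
\end{equation}
The ray $y_*$ has a \emph{focus of order} $k\ge3$ at $(x_*,t_*)$ if
\begin{equation}\label{focus}
x(t_*,y)=x_*+\beta(y-y_*)^{k-1}+O(|y-y_*|^k),\qquad\beta\ne0 .
\end{equation}
Orders $3$, $4$ and $6$ are the fold, cusp and butterfly singularities. The number $\mu=\partial_y\dot x(t_*,y_*)$ is nonzero, because $\partial_yx$ is a nontrivial solution of a linear second-order equation.

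\emph{Symmetric wells.} Let $v=0$ and put the origin at the center of an even well with $V'(x)=\Omega^2[x-bx^{k-1}+O(x^{k+1})]$, $k$ even. With $\tau=\Omega t$, variation of constants gives
\[
x=y\cos\tau+by^{k-1}\int_0^\tau\sin(\tau-\sigma)\cos^{k-1}\!\sigma\,d\sigma+O(y^{k+1}).
\]
For $b\ne0$, the ray at rest therefore has a focus of order $k$ at each $\tau=\tau_m$, with
\begin{equation}\label{beta}
|\beta|=|b|\,\tau_m\,2^{-k}\binom k{k/2},\qquad|\mu|=\Omega .
\end{equation}

Suppose also that $W(x)=V'(x)/x$ has $W'<0$ between the center and the right edge of the well. The quarter period is
\[
Q(y)=\int_0^1\left[2\int_\eta^1\sigma W(y\sigma)\,d\sigma\right]^{-1/2}d\eta ,
\]
so $Q'(y)>0$ for $y>0$. A moving ray reaches the center at the times $(2j+1)Q(y)$, and there $\partial_yx=-(2j+1)Q'(y)\dot x\ne0$. Hence no moving ray ever has a focus at the center.

\emph{Existence of foci.} Let $\Lambda$ be a period of $V'$, so that $x(t,y+\Lambda)=x(t,y)+\Lambda$. If $\partial_yx>0$ for all $t\ge0$, any two rays stay ordered and a bounded distance apart. Otherwise there is a first time $t_*$ at which $\partial_yx$ has a zero. The function $\partial_yx(t_*,\cdot)$ is analytic and nonnegative with mean $1$, so this zero has finite even order. Thus a focus of order $k\ge4$ exists whenever two rays meet or separate without bound.

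\begin{lemma}\label{L2}
If $s\ne2$, $K>0$ and $v=0$, some band has a focus of order $k\ge4$.
\end{lemma}

\begin{proof}
We first show that some band is not an affine function of $\theta$. (Flat bands were excluded in Ref.~\cite{Guarneri2009}.) If all were affine, the periodic function $\operatorname{tr}M^2$ would be a finite sum of exponentials, hence a trigonometric polynomial. By Eq.~(\ref{spinor}),
\[
\operatorname{tr}M^2=\sum_{-d/2<l\le d/2}g_l^2\sum_{j\bmod d}\exp\left[-2iK\cos\frac{\pi l}d\,\cos\left(\theta+\frac{(2j+l)\pi}d\right)\right].
\]
When $\lambda$ is a positive multiple of $4d$, the coefficient of $e^{i\lambda\theta}$ is the Bessel sum $d\sum_lg_l^2J_\lambda(2K\cos(\pi l/d))$. As $\lambda\to\infty$, $J_\lambda(2a)\sim a^\lambda/\lambda!$, so the smallest $|l|$ with $g_l\ne0$ dominates. The terms $\pm l$ are equal and cannot cancel. Infinitely many coefficients are therefore nonzero, unless $g_{d/2}$ is the only nonzero $g_l$. In that case $e^{-2\pi irp^2/s}=(-1)^p$, which means $s=2$.

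Take a band with $V'$ nonconstant. If $V'$ has zeros, two consecutive zeros cannot both be maxima of $V$. One of them has higher values of $V$ on one side, and a ray released nearby on that side meets the ray resting at the zero.

If $V'$ has no zeros, we may assume $V'<0$ by reflection. Let $X$ be the inverse function of $-V$. Then $X'(\varepsilon)=\sum_ja_je^{ij\lambda\varepsilon}$, for some $\lambda>0$, is analytic, periodic and nonconstant, with $a_0>0$. By energy conservation, the ray from $y=X(\varepsilon)$ reaches velocity $\xi$ at time
\[
t=\int_0^\xi X'(\varepsilon+\eta^2/2)\,d\eta=a_0\xi+\sum_{j\ne0}a_je^{ij\lambda\varepsilon}\int_0^\infty e^{ij\lambda\eta^2/2}d\eta+o(1)
\]
as $\xi\to\infty$. The Fresnel integrals are nonzero, so the sum is a nonconstant function of $\varepsilon$. The velocities of two suitable rays then differ by a nonzero limit as $t\to\infty$, and these rays separate without bound.
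\end{proof}

\subsection{Quantum Amplitudes and Scaling Laws}
For a gapped resonance the focal amplitude can be computed exactly to leading order.

\begin{proposition}\label{P1}
Let the resonance be gapped, and let the band $(V,u)$ have a focus (\ref{focus}) of even order $k$. Suppose that no other ray, in any band, has $x=x_*$ and $\partial_yx=0$ at time $t_*$. Then
\begin{equation}\label{law}
\begin{split}
\left|\psi_{n(t_*)}\!\left(x_*+\frac{2\pi j}d\right)\right|={}&\frac{\Gamma(1+1/k)}\pi\,|u_j(x_*)|\,|u(y_*)^\dagger f|\,|\mu|^{\frac12}\left|\frac k{\mu\beta}\right|^{\frac1k}h^{\frac1k-\frac12}\\
&+O\big(1+h^{\frac3k-\frac12}\big).
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
In Eq.~(\ref{pointwise}), split each $\phi_\alpha(\theta,0)$ into finitely many pieces $a(\theta)e^{iv\theta/h}$ of small fixed support. The amplitudes $a$ are bounded in $C^\infty$. We use the standard WKB--Maslov theorem for $H$ on bounded time intervals~\cite{Maslov}. At $\theta=x_*$ and $t$ near $t_*$, a piece is $O(1)$ if its rays miss $x_*$ or have $\partial_yx\ne0$. If its rays have $\partial_y\dot x\ne0$, it equals, up to a constant phase and an error $O(h^{1/2})$,
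\[
\frac1{\sqrt{2\pi h}}\int a(y)\,|\partial_y\dot x|^{1/2}e^{i\Phi(t,y)/h}dy,\qquad\partial_y\Phi=[x_*-x(t,y)]\,\partial_y\dot x ,
\]
where $\Phi$ is smooth. So only the piece containing $y_*$ matters.

Since $nh-t_*=O(h)$, the factor $e^{i[\Phi(nh,y)-\Phi(t_*,y)]/h}$ has bounded derivatives and can be absorbed into $a$ without changing $|a|$. A smooth coordinate $\eta=y-y_*+O(|y-y_*|^2)$ brings $\Phi(t_*,y)$ to the form $\text{const}-\mu\beta\eta^k/k$. Now use $|\int_{\mathbb R}e^{\pm i\eta^k}d\eta|=2\Gamma(1+1/k)$ and $|a(y_*)|=|u(y_*)^\dagger f|/\sqrt{2\pi}$. The odd part of the amplitude integrates to zero, so the next term of the integral is $O(h^{3/k})$.
\end{proof}

The factor $|u_j(x_*)|$ shows that one focus appears at up to $d$ equally spaced angles, with weights that depend on $K$. This gives a mechanism for secondary caustics like those seen in Ref.~\cite{Cao2025}.

Without a gap, and whatever the other rays do, the same power survives as a lower bound.

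\begin{proposition}\label{P2}
Let any band have a focus of order at least $k\ge3$. Then
\[
\|\psi_{n(t_*)}\|_\infty\ge C_0h^{\frac1k-\frac12}
\]
holds (a) for the given $p_0$, if $u(y_*)^\dagger f\ne0$ and the focal ray is at rest or meets no crossing; and (b) in all cases, for some integers $p_0=v/h+O(h^{-1/2})$.
\end{proposition}

\begin{proof}
The idea is to follow a narrow packet along the focal ray $\bar x(t)=x(t,y_*)$ and use the conservation of its overlap with the plane wave.

Choose a smooth compactly supported $\kappa$ that equals $1$ near $\bar x([0,t_*])$. Take $N$ so large that its support lies in a proper arc of $\mathbb T_N$, and extend $V$ smoothly from that arc. Let $0\le\chi_\delta\le1$ be smooth, equal to $1$ within distance $\delta$ of the crossings and to $0$ beyond $2\delta$. We apply Lemma~\ref{L1} with $\kappa u$ in place of $u$ and with $z=\kappa(1-\chi_\delta)z_0$. Then
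\[
R=-M(\kappa\chi_\delta u'+\kappa'u).
\]
Set $\ell=h^{1/k}$ and $\phi(\theta,0)=\Theta((\theta-y_*)/\ell)e^{ip_0\theta}$, where $\Theta\ge0$ is a fixed smooth bump of unit norm. Then $\|\phi\|=\ell^{1/2}$, $\|\phi(0)\|_*\le C\ell^{1/2}$ and $\|(P-v)\phi(0)\|\le Ch\ell^{-1/2}$.

\emph{Localization.} Let $G$ be smooth on $\mathbb T_N$. Egorov's theorem~\cite{Bouzouina,Zworski} states that, on bounded time intervals, $e^{itH/h}Ge^{-itH/h}$ is the quantization of the classically evolved $G$, up to $O(h)$ in operator norm. As a function of the initial position $y$ and velocity $\eta$, this symbol is $G(x(t,y))+B(y,\eta)(\eta-v)$. Here $B$ is bounded with all its derivatives, so its quantization is uniformly bounded. Ordering $P$ to the right gives
\begin{equation}\label{egorov}
\|[G-G(\bar x(t))]\phi(t)\|\le\|[G(x(t,\cdot))-G(\bar x(t))]\phi(0)\|+Ch\ell^{-1/2}.
\end{equation}
The right side is always $O(\ell^{3/2})$. Integrating the Heisenberg equation $\dot P=-V'$ then gives $\|[P-\dot{\bar x}(t)]\phi(t)\|=O(\ell^{3/2})$ as well.

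Now let $n=n(t_*)$. On the support of $\phi(0)$ we have $x(nh,y)-\bar x(nh)=O(\ell^{k-1}+h)=O(h/\ell)$. So at $t=nh$ the right side of Eq.~(\ref{egorov}) is $O(h\ell^{-1/2})$. Take $G=e^{i\theta/N}$ and apply the Cauchy--Schwarz inequality with the weight $(h/\ell)^2+|G-G(\bar x)|^2$. The reciprocal of this weight has integral $O(\ell/h)$, so
\begin{equation}\label{L1norm}
\|\phi(nh)\|_{L^1}\le C(\ell/h)^{1/2}\,h\ell^{-1/2}=Ch^{1/2}.
\end{equation}

\emph{Interband error.} Put $\Xi_l=w\phi(lh)$. The localization estimates give $\|RP\phi(t)\|\le(|R(\bar x)||\dot{\bar x}|+C_\delta\ell)\ell^{1/2}$. Lemma~\ref{L1} therefore yields
\begin{equation}\label{Idelta}
\|\mathcal U^n\Xi_0-\Xi_n\|\le(I_\delta+C_\delta\ell)\ell^{1/2},\qquad I_\delta=\int_0^{t_*}|R(\bar x)|\,|\dot{\bar x}|\,dt .
\end{equation}
In case (a), $I_\delta=0$ for small $\delta$. In general $I_\delta\to0$ as $\delta\to0$ by dominated convergence, because a nonconstant analytic ray meets crossings at only finitely many times in $[0,t_*]$.

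\emph{Overlap.} Let $\zeta$ be any $2\pi$-periodic state and $Z$ its spinor. Since $\langle\Xi_0,Z\rangle=\langle\mathcal U^n\Xi_0,\mathcal U^nZ\rangle$, Eqs.~(\ref{L1norm}) and (\ref{Idelta}) give
\begin{equation}\label{dual}
|\langle\Xi_0,Z\rangle|\le Ch^{1/2}\|\hat U^n\zeta\|_\infty+C(I_\delta+C_\delta\ell)\ell^{1/2}\|\zeta\| ,
\end{equation}
with $C$ independent of $\delta$. For (a), take $\zeta=\psi_0$. The left side is at least $C_0\ell$ and the last term is $O(\ell^{3/2})$, which proves the bound.

For (b), set $\zeta(\theta+2\pi j/d)=\Xi_{0,j}(\theta)$ for $\theta$ in the support of $\phi(0)$, and $\zeta=0$ elsewhere. Then $\langle\Xi_0,Z\rangle=\ell$ and $\|\zeta\|=\ell^{1/2}$. The Fourier coefficients obey $|\zeta_p|\le C\ell(1+\ell|p-p_0|)^{-2}$, so $\sum_p|\zeta_p|\le C$. Discard those with $|p-p_0|>h^{-1/2}$. This changes $\zeta$ by $o(\ell^{1/2})$ in norm, because $\ell h^{-1/2}\to\infty$. For a small fixed $\delta$, Eq.~(\ref{dual}) gives $\|\hat U^n\zeta\|_\infty\ge C_0\ell h^{-1/2}$. By the triangle inequality, one of the retained plane waves satisfies this bound with a smaller constant.
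\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Here $d=1$, $u=1$ and $V=K\cos\theta$. At $\theta=\pi$ we have $\Omega^2=K$, $b=1/6$ and $k=4$, so $|\beta|=\tau_m/16$. The function $W=K\sin x/x$ has $W'<0$ on $(0,\pi)$. Proposition~\ref{P1} applies and gives Eq.~(\ref{cusp}).

For $v=\nu\sqrt K$ and $\tau=\tau_m+\epsilon$, count $y,\nu$ as first order and $\epsilon$ as second order. Up to terms of fifth order, variation of constants gives
\[
(-1)^mx=\nu-\epsilon y+\tfrac16\left(\tfrac38\tau_my^3+\tfrac34\nu y^2+\tfrac38\tau_m\nu^2y+\tfrac14\nu^3\right).
\]
The implicit function theorem solves $\partial_yx=\partial_y^2x=0$, with $y_*=-2\nu/(3\tau_m)+O(\nu^3)$ and $t_*$ as in Eq.~(\ref{shift}). Since $\partial_y^3x\ne0$, this is the only zero of $\partial_yx(t_*,\cdot)$ near $y=0$. The other rays through the focus keep $\partial_yx\ne0$ by continuity and compactness. Proposition~\ref{P1} applies again, and its prefactor is smooth and even in $\nu$ by reflection symmetry.

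For any $\nu\ne0$, the ray from the maximum of $V$ rotates. Its mean speed exceeds that of the ray from the minimum, so the two separate without bound. A focus of order at least $4$ exists, and Proposition~\ref{P2}(a) gives the last claim.
\end{proof}

Theorem~\ref{T2}(a) follows from Lemma~\ref{L2} and Proposition~\ref{P2}(b) with $k=4$. If there are no crossings, one of $p_0=0,\dots,d-1$ already suffices by Proposition~\ref{P2}(a), since the corresponding vectors $f$ form a basis.

\subsection{Butterfly and Higher Caustics}
At $T=\pi+\Delta$ we have $d=2$. The factor $e^{-i\pi p^2/2}$ is $1$ for even $p$ and $-i$ for odd $p$. With $a=K\cos\theta$ and $Y=e^{i\pi\sigma_x/4}$,
\begin{equation}
M=e^{-i\pi/4}e^{-ia\sigma_z}Y=e^{-i\pi/4}e^{i\omega(a)\,\mathbf n\cdot\boldsymbol\sigma},
\end{equation}
\begin{equation}\label{omega}
\cos\omega(a)=\frac{\cos a}{\sqrt2},\qquad\mathbf n=\frac{(\cos a,\ \sin a,\ -\sin a)}{\sqrt{1+\sin^2a}} .
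\end{equation}
This solvable case is well known~\cite{Izrailev1980,Rebuzzini2009}. The bands are $V_\pm=\pi/4\mp\omega(K\cos\theta)$, with projectors $(1\pm\mathbf n\cdot\boldsymbol\sigma)/2$. Since $\pi/4\le\omega\le3\pi/4$, the resonance is gapped for every $K$.

\begin{proof}[Proof of Theorem~\ref{T3}]
From Eq.~(\ref{omega}), $\omega'=\sin a/\sqrt{1+\sin^2a}$. On $(0,\pi)$ define
\[
\gamma(a)=\frac{\omega''}{\omega'}=\frac{\cot a}{1+\sin^2a},\qquad\gamma'(a)=-\frac{1+3\sin^2a-2\sin^4a}{\sin^2a\,(1+\sin^2a)^2}<0 .
\]
On $(\pi/2,\pi)$ the function $K\gamma(K)$ decreases from $0$ to $-\infty$. Eq.~(\ref{Kstar}) reads $K\gamma(K)=-1/3$, so it has exactly one root there.

Put $x=\theta-\pi$. For $0<K<\pi$, the band $V_+$ has an even well on $|x|<\pi/2$, with $V_+'=K\sin x\,\omega'(K\cos x)$. Hence $W=V_+'/x$ satisfies $W(0)=K\omega'(K)$ and
\begin{align}
\frac{W'}W&=\cot x-\frac1x-K\sin x\;\gamma(K\cos x)\label{logder}\\
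&=-\left(\frac13+K\gamma\right)x+\left(-\frac1{45}+\frac{K\gamma}6+\frac{K^2\gamma'}2\right)x^3+O(x^5),\notag
\end{align}
where $\gamma$ and $\gamma'$ in the last line are evaluated at $K$. At $K=K_*$ the linear term vanishes. Integration gives
\[
V_+'=\Omega_*^2\left[x-b_*x^5+O(x^7)\right],\qquad b_*=\frac7{360}+\frac{K_*^2|\gamma'(K_*)|}8>0,
\]
in agreement with Eq.~(\ref{consts}). By Eq.~(\ref{beta}), every recurring focus has order exactly $6$, with $|\beta|=5b_*\tau_m/16$ and $|\mu|=\Omega_*$.

It remains to exclude competing foci. For $0<x<\pi/2$, monotonicity of $\gamma$ gives $-K_*\gamma(K_*\cos x)\le1/3$. Also $\cot x-1/x<-x/3$. Eq.~(\ref{logder}) then gives $W'/W<(\sin x-x)/3<0$. By Sec.~\ref{sec-rays}, no moving ray of this well has a focus at $\theta=\pi$, and rays released in other wells remain there. In the band $V_-$, the point $\pi$ is a global maximum. It is reached only by the ray resting there, for which $\partial_yx=\cosh\Omega_*t\ne0$.

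Proposition~\ref{P1} therefore applies. At $\theta=\pi$ we have $a=-K_*$ and $f=(1,1)$, so
\[
|u_0|^2=\frac{1+n_z}2=\frac{\rho+\sin K_*}{2\rho},\qquad|u^\dagger f|^2=1+n_x=\frac{\rho+\cos K_*}\rho .
\]
Substitution into Eq.~(\ref{law}) with $k=6$ gives Eq.~(\ref{butterfly}).
\end{proof}

Several kicks can cancel further aberrations, as proposed for delta-kick cooling in Ref.~\cite{Neeraj2025}. To reach every order we borrow the commutator argument of ensemble control~\cite{Li2006}, with $\cos\theta$ as the ensemble parameter.

\begin{proof}[Proof of Theorem~\ref{T4}]
Put $c=\cos\theta$. Up to a constant phase, the resonance matrix of one train is
\[
M=e^{-iK_Lc\sigma_z}Y\cdots e^{-iK_1c\sigma_z}Y .
\]
A zero kick contributes $Y$, and $Y^8=1$. Conjugation by powers of $Y$ turns $\sigma_z$ into $\pm\sigma_y$ and $\pm\sigma_z$. Hence every finite product of matrices $e^{i\lambda c\sigma_y}$ and $e^{i\lambda c\sigma_z}$, with real $\lambda$, is realized by a train with all $K_l\ge0$.

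The Taylor expansions of $SU(2)$-valued functions at $c=-1$, modulo $(c+1)^q$, form a connected Lie group. Its Lie algebra is $\mathfrak{su}(2)\otimes\mathbb R[c]/(c+1)^q$. Repeated commutators of $ic\sigma_y$ and $ic\sigma_z$ give
\[
ic^{2j+1}\sigma_y,\qquad ic^{2j+1}\sigma_z,\qquad ic^{2j+2}\sigma_x\qquad(j\ge0).
\]
These span the algebra, because $c$ is invertible and $c^2$ is a local coordinate at $c=-1$. A connected Lie group is generated by any set of one-parameter subgroups whose generators generate its Lie algebra~\cite{Jurdjevic1972}. Every such Taylor expansion is therefore realized by a train.

With $x=\theta-\pi$, the quantity $x^2$ is an analytic function of $c=-\cos x$ near $c=-1$. We can thus choose a train with
\[
M=\exp\left[-\tfrac i2(\pi+x^2)\sigma_z\right]+O(x^{2q}).
\]
Its eigenvalues at $x=0$ are distinct. So it has a band with $V'=x+O(x^{2q-1})$ and $u(\pi)=(1,0)$, for which $u^\dagger f=1$. The ray resting at $\pi$ has a focus of order at least $2q$ at each $t=\tau_m$.

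Now set $h=\sqrt{L\Delta}$ and let $\mathcal U$ be the evolution over one train. It is an alternating product of unitary multipliers and $L$ factors $F_{1/L}$. Moving these factors to the right one at a time with Eq.~(\ref{comm}) gives
\[
\mathcal U\kappa u=(M\kappa u+hRP)F+\mathcal O(h^2)
\]
for some smooth $R$. This is Eq.~(\ref{inter}) with $z=0$, so Eq.~(\ref{reduction}) holds with this $R$. For a ray at rest the integral in Eq.~(\ref{Idelta}) vanishes for any $R$. The proof of Proposition~\ref{P2}(a) then applies with $k=2q$, after $\tau_m/h+O(1)$ trains. Eq.~(\ref{ceiling}) supplies the upper bound on the exponent.
\end{proof}

The matrix structure is essential here. At the primary resonance every train has the single band $(\sum_lK_l)\cos\theta$, whose shape cannot be changed.

\subsection{Antiresonance Suppresses Amplification}
We finally prove Theorem~\ref{T2}(b). For $s=2$ the resonant rotation is a shift by $\pi$, which reverses the sign of the kick. With $E=e^{-iK\cos\theta}$ and $F=e^{-i\Delta\hat p^2/2}$,
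\[
\hat U^2=EFE^{-1}F,\qquad[\hat p,\hat U^2]=KE\,[\sin\theta,F]\,E^{-1}F .
\]
The identity $Fe^{\pm i\theta}=e^{\pm i\theta}e^{-i\Delta(\pm\hat p+1/2)}F$ gives $\|[\sin\theta,F]\varphi\|\le\Delta(\|\hat p\varphi\|+\|\varphi\|/2)$. The momentum spread $\Sigma_j=\|(\hat p-p_0)\psi_{2j}\|$ therefore obeys $\Sigma_0=0$ and
\[
\Sigma_{j+1}\le\Sigma_j+K\Delta\left(\Sigma_j+|p_0|+K+\tfrac12\right).
\]
It follows that
\begin{equation}
\Sigma_j\le\left(|p_0|+K+\tfrac12\right)\left(e^{K\Delta j}-1\right).
\end{equation}
This is bounded for $j,|p_0|=O(\Delta^{-1/2})$. One more kick adds at most $K$, and Eq.~(\ref{sob}) completes the proof.

For fixed $p_0$ the bound lasts up to $n=O(1/\Delta)$. The caustics seen near $T=2\pi$ at $K=100$ in Ref.~\cite{Cao2025} are thus of a different kind: on this time scale their height stays bounded as $\Delta\to0$.

\section{Conclusion}\label{sec-4}
Near a resonance, the QKR focuses a plane wave along the rays of its quasienergy bands. We have obtained the prefactor of the recurring cusps and shown that only the antiresonance fails to amplify by at least $\Delta^{-1/8}$. Tuning $K$ near $T=\pi$ raises the exponent from $1/8$ to $1/6$, and periodic trains approach the optimal value $1/4$.

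These results are asymptotic at fixed $K$ and $m$, and they do not cover the chaotic regime $K\Delta\gtrsim1$. When bands cross, Theorem~\ref{T2}(a) does not specify $p_0$. Theorem~\ref{T4} gives no bound on the length of the train. The gain from the butterfly also sets in slowly: at equal $K$ and $m=0$, the leading term of Eq.~(\ref{butterfly}) exceeds that of Eq.~(\ref{cusp}) for $\Delta\lesssim2\times10^{-6}$.

High-order resonances have been observed with cold atoms~\cite{Ryu2006,Kanem2007}. In such a setting the butterfly needs only a standing wave pulsed near a quarter of the Talbot time, with $K\approx1.89$. Its first focus is predicted after about $1.38/\sqrt\Delta$ kicks.

\end{document}
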